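\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\def\dd{\mathinner{.\,.}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ped}{ped}
\DeclareMathOperator{\dev}{dev}
\newcommand{\ca}{\mathtt{a}}
\newcommand{\cb}{\mathtt{b}}
\newcommand{\cc}{\mathtt{c}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Tight bounds for two-dimensional pattern matching\\ with $k$ differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
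\maketitle

\begin{abstract}
Pattern matching with $k$ differences asks for the fragments of a text that can be turned into a given pattern with at most $k$ insertions, deletions and substitutions. In the two-dimensional version, the pattern is an $m\times m$ array, the text is an $n\times n$ array, and the differences are counted row by row. The best known worst-case bounds are $\O(m^2n^2)$, by dynamic programming, and $\O(k^2n^2)$ [Amir and Landau, TCS 1991].

We give a deterministic algorithm with running time $\tO(n^2+n^2k\min\{k,m\}/m)$. This is $\tO(n^2)$ for $k=\O(\sqrt m)$ and never more than $\tO(kn^2)$. We also prove that, under the Orthogonal Vectors Hypothesis, the bound cannot be improved by a polynomial factor for any polynomial relation between $n$, $m$ and $k$. Both results extend to every fixed dimension $d\ge2$.
\end{abstract}

\section{Introduction}
Searching for a pattern in a text is among the oldest algorithmic problems on strings. Real data are rarely free of errors, so one usually wants to find approximate occurrences as well. The standard measure of error is the edit distance: the least number of insertions, deletions and substitutions, jointly called differences, that turn one string into the other.

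For a text of length $n$ and a pattern of length $m$, Sellers~\cite{Sel80} found all occurrences with at most $k$ differences in $\O(nm)$ time, and Landau and Vishkin~\cite{LV89} in $\O(nk)$ time. Cole and Hariharan~\cite{CH02} obtained $\O(n+k^4n/m)$ time, which is linear even for polynomially many differences. Up to logarithmic factors, the exponent $4$ was lowered to $3.5$ by Charalampopoulos, Kociumaka and Wellnitz~\cite{CKW22}, and very recently to $3$ by Kociumaka~\cite{Koc26}. The conditional hardness of edit distance~\cite{BI18} excludes exponents below $2$, which leaves a polynomial gap.

\paragraph{2D strings.}
A two-dimensional string is an array of characters, such as an image. The exact occurrences of an $m\times m$ pattern in an $n\times n$ text can be found in linear time~\cite{Bir77,Bak78}, even if characters can only be tested for equality~\cite{GP96}. When $k$ substitutions are allowed, Amir and Landau~\cite{AL91} gave an $\O(kn^2)$-time algorithm. Ellert, Gawrychowski, G\'orkiewicz and Starikovskaya~\cite{EGGS25} improved this to $\tO(n^2+n^2k^{5/4}/m)$,\footnote{The $\tO$ notation suppresses powers of $\log n$.} which is quasi-linear for $k=\O(m^{4/5})$.

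\paragraph{2D pattern matching with \boldmath$k$\unboldmath{} differences.}
The classical way to allow insertions and deletions in arrays goes back to Krithivasan and Sitalakshmi~\cite{KS87}. An error affects only the row in which it occurs, as it does when an image is transmitted line by line. The rows of the pattern are matched to fragments of consecutive rows of the text, and their edit distances are added up. All the fragments start in the same column and, as in one dimension, their other ends are free.

Dynamic programming solves this problem in $\O(m^2n^2)$ time. In 1991, Amir and Landau~\cite{AL91} gave an $\O(k^2n^2)$-time algorithm, and more generally an $\O((dk+k^2)n^d)$-time algorithm for $d$ dimensions. Later work treated non-rectangular patterns~\cite{AF95}, random inputs~\cite{BN98} and other error models~\cite{BN00}. To our knowledge, the worst-case bound has not been improved since. It amounts to one bounded edit distance computation for each position of the text, and the question is how much of this work the positions can share.

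\paragraph{Our results.}
We answer this question up to subpolynomial factors, assuming the Orthogonal Vectors Hypothesis (OVH), which follows from the Strong Exponential Time Hypothesis~\cite{Wil05}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
 & $k\le\sqrt m$ & $\sqrt m\le k\le m$ & $m\le k\le m^2$\\ \hline
previous upper bound & $\O(k^2n^2)$ & $\O(k^2n^2)$ & $\O(m^2n^2)$\\
new upper bound & $\tO(n^2)$ & $\tO(k^2n^2/m)$ & $\tO(kn^2)$\\
lower bound & $\Omega(n^2)$ (output size) & $(k^2n^2/m)^{1-o(1)}$ & $(kn^2)^{1-o(1)}$
\end{tabular}
\end{center}
Thus $k=\sqrt m$ is the threshold for quasi-linear time. In view of~\cite{EGGS25}, differences are polynomially harder than mismatches just above this threshold.

\paragraph{Overview of the techniques.}
As in the $k$-mismatch algorithm of Clifford et al.~\cite{CFPSS16}, we first restrict attention to candidate positions of cost $\O(k)$, and then exploit the approximate periods that overlapping candidates induce. We obtain the candidates without approximating any edit distance. Instead, we cap the cost of each row and repeatedly double the cap, so that every round is a filter for the next one.

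Consider the candidates in one row of the text. We show that $\O(\log m)$ of them control the errors of all the others, simultaneously for every row of the pattern. Hence the worst errors of the individual rows add up to $\tO(k)$, and $k$ consecutive positions can be verified together in $\tO(k^2)$ time. A related principle, that logarithmically many approximate occurrences account for all of them, appears in the work of Kociumaka, Nogler and Wellnitz~\cite{KNW24}.

This already gives $\tO(kn^2)$ time. To do better for $k<m$, we use the above method only near the leftmost and the rightmost candidate of each row. Around the remaining candidates, the text is approximately periodic in the two-dimensional sense. We deduce that, in a vertical strip of $k$ columns, all errors can be charged to $\tO(k)$ fixed rows of the pattern and the text. The proof averages over an almost invariant set of translations, a device that Uzna\'nski~\cite{Uzn26} used for Hamming distances in one dimension. When the pattern slides down the strip, little has to be recomputed except when two charged rows meet, and any two rows meet at most once.

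The rightmost candidates really are the bottleneck. At such a position, one row of the pattern can be forced to reach past the area covered by all other rows. The text is unconstrained there and can hold a fresh hard instance of edit distance for every row. This gives the lower bound.

\begin{theorem}[Informal version]
Two-dimensional pattern matching with $k$ differences can be solved in $\tO(n^2+n^2k\min\{k,m\}/m)$ time, and not polynomially faster unless OVH fails. The same holds in every fixed dimension $d\ge2$, with $n^d$ in place of $n^2$.
\end{theorem}

\noindent The formal versions are Theorems~\ref{th:main}, \ref{th:lower} and~\ref{th:dim}. Our algorithms are deterministic and run on a word RAM in which a character fits in $\O(\log n)$ bits.

\section{Preliminaries}
\label{sec:prelim}

\textbf{String notations.}
Let $[n]=\{0,\dots,n-1\}$. Strings are indexed from $0$. We write $X[a\dd b)$ for the fragment $X[a]\cdots X[b-1]$, and $X[a\dd)$ for the suffix starting at $a$. The edit distance is denoted by $\ed$, and the \emph{prefix edit distance} is
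\[\ped(X,Y)=\min\{\ed(X,Y') : Y'\text{ is a prefix of }Y\}.\]
We have $\ped(X,Y)\le|X|$, and the length of an optimal prefix differs from $|X|$ by at most $\ped(X,Y)$. Hence, if $|X|=m\le|Y|$, then
\begin{equation}\label{eq:ped}
\ped(X,Y)\le\ed(X,Y[0\dd m))\le2\ped(X,Y),
\end{equation}
and $\min\{e,\ped(X,Y)\}$ depends only on $X$ and the first $m+e$ characters of $Y$. The following properties are standard; see e.g.~\cite{Ukk85} for the second one.

\begin{fact}\label{fact:ed}
\begin{enumerate}[(a)]
\item $\ed(X,Y_1Y_2)=\min\{\ed(X_1,Y_1)+\ed(X_2,Y_2): X=X_1X_2\}$.
\item Removing the first character of both strings does not increase their edit distance, and preserves it if the two characters are equal. The same holds for the last characters.
\item Removing from one string a character that does not occur in the other does not increase their edit distance.
\end{enumerate}
\end{fact}

\noindent\textbf{Geometric notations.}
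A \emph{cell} is a pair $(s,y)\in\Z^2$, whose first coordinate is the row and whose second is the column. A \emph{rectangle} is a product of two integer intervals. For an array $A$, we write $A_s$ for its row $s$ and $A[U]$ for its subarray on a rectangle $U$. Given an $m\times m$ pattern $P$ and an $n\times n$ text $T$, a \emph{position} is a cell $(i,j)\in[n-m+1]\times[n]$. We call $i$ its \emph{shift} and define its \emph{cost} as
\[D(i,j)=\sum_{r\in[m]}\ped(P_r,T_{i+r}[j\dd)).\]

\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{The $k$-differences problem}\\
\textbf{Input:} An $m\times m$ pattern $P$, an $n\times n$ text $T$ with $m\le n$, an integer $1\le k\le m^2$\\
\textbf{Output:} $\min\{k+1,D(q)\}$ for every position $q$
\end{minipage}}
\medskip

In the algorithm, we append $3m$ copies of a new character to every row of $T$. By Fact~\ref{fact:ed}(c), this changes no cost.

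\begin{definition}[Capped distances]
For an integer $e\ge1$, called the \emph{cap}, let
\[D_e(i,j)=\sum_{r\in[m]}\min\{e,\ped(P_r,T_{i+r}[j\dd))\}.\]
For strings of equal length let $\delta(X,Y)=\min\{e,\ed(X,Y)\}$, and for arrays of equal shape let $\Delta(A,A')$ be the sum of $\delta$ over corresponding rows. Finally, let $H(q)=\Delta(P,T[[m]^2+q])$.
\end{definition}

By~\eqref{eq:ped}, we have $H(q)\le2D_e(q)$. Our combinatorial arguments need only three properties of $\delta$, of which the last two follow from Fact~\ref{fact:ed}.
\begin{enumerate}[(P1)]
\item $\delta$ is an integer-valued metric on the strings of any given length.
\item $\delta(X[a\dd b),Y[a\dd b))\le\delta(X,Y)$.
\item $\delta(XX',YY')\le\delta(X,Y)+\delta(X',Y')$.
\end{enumerate}
Consequently, $\Delta$ is a metric and does not increase when we pass to corresponding subarrays. If both arrays are cut along the same horizontal or vertical line, then $\Delta$ is at most the sum of its values on the two parts.

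\subsection{Classical subroutines.}

\begin{fact}[\cite{KMR72}]\label{fact:names}
After $\tO(n^2)$-time preprocessing, we can compute in $\O(1)$ time an $\O(\log n)$-bit \emph{name} of any rectangular subarray of $P$ or $T$. Two subarrays of the same shape have the same name if and only if they are equal.
\end{fact}

Here one names, by doubling, the subarrays whose sides are powers of two, and covers any other subarray with four of them. We perform this preprocessing once. Binary search then answers longest common extension queries, in either direction, in $\tO(1)$ time. Recursive halving lists the rows in which two subarrays of equal shape differ in $\tO(1+t)$ time, where $t$ is the number of such rows.

\begin{fact}[\cite{LV89}]\label{fact:lv}
Given rows $P_r$ and $T_s$, an interval of $w$ columns and a threshold $u\ge1$, we can compute $\min\{u,\ped(P_r,T_s[j\dd))\}$ for all $j$ in the interval in $\tO((w+u)u)$ time.
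\end{fact}

This is the Landau--Vishkin algorithm on the reversed strings. Only $\O(w+u)$ diagonals are relevant, and each takes $\O(u)$ longest common extension queries.

For the cap $e=1$, we can filter the positions by alphabet reduction in the manner of Karloff~\cite{Kar93}.

\begin{lemma}\label{lm:filter}
In $\tO(n^2)$ time we can find a set of positions that contains every $q$ with $D_1(q)\le k$ and no $q$ with $D_1(q)>2k$.
\end{lemma}
\begin{proof}
The value $D_1(i,j)$ counts the indices $r$ for which $P_r$ and $T_{i+r}[j\dd j+m)$ have different names. Let the names have $L=\O(\log n)$ bits. Two different names are congruent modulo at most half of the first $2L$ primes. For each such prime $p$ and each column $j$, we count for all $i$ the indices $r$ whose two names differ modulo $p$. This takes one convolution of length $\O(n)$ per residue. The average of the counts over the primes lies between $D_1(i,j)/2$ and $D_1(i,j)$, and we keep the positions where it is at most $k$.
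\end{proof}

\section{Technical overview}
\label{sec:overview}

This section derives the upper bound from three statements, which are proved in Sections~\ref{sec:periods}--\ref{sec:algorithm}.

\begin{theorem}[Formal version, upper bound]\label{th:main}
The $k$-differences problem can be solved deterministically in $\tO(n^2+n^2k\min\{k,m\}/m)$ time.
\end{theorem}

Let $\lambda=\O(1+\log m)$ be the least positive integer with $(5/4)^\lambda>m^2$, and put
\[\kappa=\min\{k+1,m\},\qquad K=4k,\qquad \ell=\floor{m/(8\lambda)}.\]

\subsection{Doubling the cap.}
Since no row costs more than $m$, we have $\min\{k+1,D\}=\min\{k+1,D_\kappa\}$. We proceed in rounds, starting with $e=1$ and moving from $e$ to $e'=\min\{2e,\kappa\}$ until the round with $e=\kappa$ is complete. A round receives a set of \emph{candidates} that contains every position with $D_e\le k$ and no position with $D_e>2k$. Its task is to compute $D_e$ at all candidates. Lemma~\ref{lm:filter} supplies the first set. As $D_e\le D_{e'}\le2D_e$, the candidates with $D_e\le k$ form a valid set for the next round.

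From now on we fix one round. We split the positions into $\tO(n^2/m^2)$ \emph{blocks} with at most $\ell+1$ rows and columns each, and let $Q$ be the set of candidates in one block. Thus
\begin{equation}\label{eq:Q}
H(q)\le K\ \text{ for all }q\in Q,\qquad Q-Q\subseteq[-\ell,\ell]^2 .
\end{equation}
To prove Theorem~\ref{th:main}, it suffices to compute $D_e$ on $Q$ in $\tO(m^2+m\kappa k)$ time.

\subsection{Inner and outer shifts.}
Let $J_i=\{j:(i,j)\in Q\}$. We cover the columns of the block with $\O(m/\kappa)$ disjoint \emph{strips}, each an interval of $\kappa$ columns.

\begin{definition}[Inner shift]
Suppose that $J_i$ intersects the strip $[x,x+\kappa)$. The shift $i$ is \emph{inner} for this strip if $\min J_i\le x-\lambda\kappa$ and $\max J_i\ge x+(\lambda+2)\kappa$. Otherwise it is \emph{outer}.
\end{definition}

\begin{theorem}\label{th:single}
Given a strip and a shift $i$, we can compute $D_e(i,j)$ for all $j\in J_i$ in the strip in $\tO(\kappa k)$ time.
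\end{theorem}

Every shift is outer for $\O(\lambda)$ strips, so Theorem~\ref{th:single} handles the outer shifts of all strips in $\tO(m\kappa k)$ time.

\subsection{Charging the rows.}
\begin{definition}[Weight and cost vector]
Let $J$ be a non-empty set of columns of the block that lie in one strip. The \emph{weight} and the \emph{cost vector} of a pattern row $r$ and a text row $s$ are
\[u_J(r,s)=\max_{j\in J}\delta(P_r,T_s[j\dd j+m)),\qquad
f_J(r,s)=\bigl(\min\{e,\ped(P_r,T_s[j\dd))\}\bigr)_{j\in J}.\]
\end{definition}

By~\eqref{eq:ped}, no entry of the cost vector exceeds the weight. Hence $(D_e(i,j))_{j\in J}$ is the sum of the vectors $f_J(r,i+r)$ over the pairs of positive weight.

Fix a strip $[x,x+\kappa)$ that has inner shifts, and let $i^-$ and $i^+$ be the smallest and the largest of them. Put $Y_s=T_s[x\dd x+m+2\kappa)$. For a given $J$ in this strip, the strings $P_r$ and $Y_s$ determine both $u_J(r,s)$ and $f_J(r,s)$, because $e\le\kappa$.

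\begin{definition}[Group]
Two inner shifts belong to the same \emph{group} if their leftmost candidates in the strip lie in the same column. For a group $G$, let $J(G)=\bigcup_{i\in G}J_i\cap[x,x+\kappa)$.
\end{definition}

There are at most $\kappa$ groups. The point of the next theorem is that one assignment of charges serves all of them.

\begin{theorem}\label{th:charges}
There are non-negative real \emph{charges} $a_r$ for $r\in[m]$ and $b_s$ for $s\in[i^-,i^++m)$, with total sum $\O(\lambda k)$, such that for every group $G$ and all $i,i'\in G$:
\begin{enumerate}[(a)]
\item $u_{J(G)}(r,i+r)\le a_r+b_{i+r}$ for all $r\in[m]$;
\item $\delta(Y_{i+r},Y_{i'+r})\le b_{i+r}+b_{i'+r}$ for all $r\in[m]$;
\item $\delta(P_{s-i},P_{s-i'})\le a_{s-i}+a_{s-i'}$ whenever $s-i,s-i'\in[m]$.
\end{enumerate}
\end{theorem}

\subsection{Algorithm.}
We never compute the charges. They only serve to bound the running time of a simple incremental procedure.

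\begin{theorem}\label{th:inner}
Given a strip, we can compute $D_e$ at all its candidates with inner shifts in $\tO(mk+\kappa k^2)$ time.
\end{theorem}

If some strip has an inner shift, then $\kappa\le\ell<m$, and hence $\kappa=k+1$. There are then $\O(m/k)$ strips, and Theorem~\ref{th:inner} takes $\tO(m^2+m\kappa k)$ time over all of them. Together with the bound for the outer shifts, this proves Theorem~\ref{th:main}.

\section{Approximate periodicity}
\label{sec:periods}

The differences between candidates are approximate periods of the pattern. We cannot use the whole lattice that they generate, since errors accumulate with every step. A set of short sums can take its place. The next lemma is a variant of~\cite[Lemma~2.1]{Uzn26} that uses only logarithmically many generators.

\begin{lemma}[Almost invariant set]\label{lm:invariant}
Let $S\subseteq[-\ell,\ell]^2$ be a set of integer vectors. There are $p_1,\dots,p_t\in S$ with $t<\lambda$, not necessarily distinct, such that the set $B=\{0,p_1\}+\dots+\{0,p_t\}$ satisfies
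\[|(B+p)\setminus B|\le|B|/4\qquad\text{for all }p\in S.\]
If $S\subseteq\{0\}\times[w]$, then $p_1,\dots,p_t$ can be found in $\tO(w)$ time.
\end{lemma}
\begin{proof}
Start with $B=\{0\}$. While some $p\in S$ violates the inequality, replace $B$ with $B\cup(B+p)$. After $\lambda$ steps we would have $|B|>(5/4)^\lambda>m^2$, although each coordinate takes at most $\lambda\ell+1\le m$ values on $B$. So the process stops earlier. If $S\subseteq\{0\}\times[w]$, then in each step one convolution of length $\O(\lambda w)$ gives $|B\cap(B+p)|$ for all $p$.
\end{proof}

\subsection{Horizontal periods.}

\begin{lemma}[Witness columns]\label{lm:witness}
Let $J$ be a non-empty set of columns of the block that lie in one strip. In $\tO(\kappa)$ time we can find a multiset $J^*$ of at most $2\lambda$ columns from $J$ such that, for every pattern row $X$ and every text row $Y$,
\[\max_{j\in J}\delta(X,Y[j\dd j+m))\le8\sum_{j\in J^*}\delta(X,Y[j\dd j+m)).\]
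\end{lemma}
\begin{proof}
Compute $S=\{j'-j: j,j'\in J,\ j\le j'\}$ by a convolution, and apply Lemma~\ref{lm:invariant}, viewing integers as horizontal vectors. For each of $p_1,\dots,p_t$, add to $J^*$ two columns of $J$ with that difference. Add also $j^-=\min J$ and $j^+=\max J$.

Fix $X$ and $Y$, and write
\[h(j)=\delta(X,Y[j\dd j+m)),\qquad \pi(p)=\delta(X[0\dd m-p),X[p\dd m)).\]
By (P2), any two equally long fragments of $X$ whose starting points differ by $p$ are at distance at most $\pi(p)$. We claim that
\begin{align}
\pi(j'-j)&\le h(j)+h(j')&&\text{for $j\le j'$ in $J$},\label{eq:w1}\\
\pi(\beta+\beta')&\le\pi(\beta)+\pi(\beta')&&\text{for $0\le\beta,\beta'\le m/2$},\label{eq:w2}\\
\pi(\beta-\beta')&\le2\pi(\beta)+2\pi(\beta')&&\text{for $0\le\beta'\le\beta\le m/2$},\label{eq:w3}\\
h(j)&\le h(j^-)+h(j^+)+\pi(j-j^-)+\pi(j^+-j)&&\text{for $j\in J$}.\label{eq:w4}
\end{align}
The first two are triangle inequalities, with the intermediate strings $Y[j'\dd j+m)$ and $X[\beta\dd m-\beta')$, respectively.

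For~\eqref{eq:w3}, let $p=\beta-\beta'$, and cut both $X[0\dd m-p)$ and $X[p\dd m)$ after $m-\beta$ characters. The first parts, $X[0\dd m-\beta)$ and $X[p\dd m-\beta')$, are within $\pi(\beta)$ and $\pi(\beta')$ of $X[\beta\dd m)$. The second parts, $X[m-\beta\dd m-p)$ and $X[m-\beta'\dd m)$, are within $\pi(\beta')$ and $\pi(\beta)$ of $X[m-\beta-\beta'\dd m-\beta)$. Now apply (P3).

For~\eqref{eq:w4}, let $p=j-j^-$ and $p'=j^+-j$, and cut both $X$ and $Y[j\dd j+m)$ after $m-p$ characters. The first parts are within $\pi(p)$ and $h(j^-)$ of $X[p\dd m)$. The second parts are within $\pi(p')$ and $h(j^+)$ of $X[m-p-p'\dd m-p')$. Again (P3) gives the claim.

Let $\sigma=\pi(p_1)+\dots+\pi(p_t)$. All elements of $B$ lie in $[0,m/8]$, so~\eqref{eq:w2} gives $\pi(\beta)\le\sigma$ for $\beta\in B$. Every $p\in S$ is a difference of two elements of $B$, since $B$ intersects $B+p$. Hence $\pi(p)\le4\sigma$ by~\eqref{eq:w3}, and $h(j)\le h(j^-)+h(j^+)+8\sigma$ for all $j\in J$ by~\eqref{eq:w4}. Bounding each term of $\sigma$ by~\eqref{eq:w1} finishes the proof.
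\end{proof}

\subsection{Two-dimensional periods.}
We return to the fixed strip $[x,x+\kappa)$ with extreme inner shifts $i^-$ and $i^+$, and consider the rectangle
\[R=[i^-,\,i^++m)\times[x-\lambda\kappa,\ x+m+(\lambda+2)\kappa).\]
For the Hamming distance, Ellert et al.~\cite{EGGS25} observed that a difference of two candidates is an approximate period of the pattern, and of any part of the text covered by one candidate. Both arguments work for $\Delta$, and the margins in the definition of an inner shift extend them to all of $R$.

\begin{lemma}\label{lm:periodic}
Let $\phi\in Q-Q$, and let $U$ be a rectangle such that $U\subseteq R$ and $U+\phi\subseteq R$. Then $\Delta(T[U],T[U+\phi])\le16K$.
\end{lemma}
\begin{proof}
Write $\phi=q'-q$ with $q,q'\in Q$. If the rectangles $V$ and $V+\phi$ lie in $[m]^2$, then by~\eqref{eq:Q} both $P[V]$ and $P[V+\phi]$ are within $K$ of $T[V+q']=T[V+\phi+q]$. Thus $\Delta(P[V],P[V+\phi])\le2K$. It follows that if the rectangles $U'$ and $U'+\phi$ lie in $[m]^2+q''$ for some $q''\in Q$, then
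\[\Delta(T[U'],T[U'+\phi])\le K+\Delta(P[U'-q''],P[U'-q''+\phi])+K\le4K.\]

Cut $U$ just before row $i^-+\floor{m/2}$ and just before column $x+\floor{m/2}$. To each of the four parts $U'$ we assign a candidate $q''=(i,j)$. We take $i=i^-$ for the upper parts and $i=i^+$ for the lower ones, and $j=\min J_i$ for the left parts and $j=\max J_i$ for the right ones. Note that $|j-x|\le\ell$ and $2\ell\le\floor{m/2}$. Every cell $(s,y)$ of $U'\cup(U'+\phi)$ lies in $R$, so
\begin{align*}
&i^-\le s<i^-+\floor{m/2}+\ell\le i^-+m&&\text{for an upper part},\\
&i^+\le i^-+\floor{m/2}-\ell\le s<i^++m&&\text{for a lower part},\\
&j\le x-\lambda\kappa\le y<x+\floor{m/2}+\ell\le j+m&&\text{for a left part},\\
&j\le x+\floor{m/2}-\ell\le y<x+m+(\lambda+2)\kappa\le j+m&&\text{for a right part}.
\end{align*}
Hence $U'$ and $U'+\phi$ lie in $[m]^2+q''$, and each part contributes at most $4K$.
\end{proof}

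\section{Charging the rows of the pattern and the text}
\label{sec:charges}

In this section we prove Theorem~\ref{th:charges}. The averaging below is a metric version of the marking argument in~\cite[Lemma~2.2]{Uzn26}.

Let $Q'$ be the set of candidates in the strip whose shifts are inner. Let $S$ consist of the vectors in $Q'-Q'$ with a non-negative first coordinate, so that $Q'-Q'=S\cup(-S)$. Take the set $B$ that Lemma~\ref{lm:invariant} gives for $S$, and let $B^\pm$ be the multiset union of $B$ and $-B$. Call a cell \emph{valid} if its row lies in $[i^-,i^++m)$.

\begin{definition}[Deviation]
For a cell $z=(s,y)$, let $T\langle z,L\rangle=T_s[y\dd y+L)$. For a string $X$ of length at most $m+2\kappa$ and a valid cell $z$ whose column lies in the strip, let
\[\dev(X,z)=\frac2{|B|}\sum_{\beta\in B^\pm:\ z+\beta\text{ valid}}\delta\bigl(X,T\langle z+\beta,|X|\rangle\bigr).\]
\end{definition}

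Fix any $q^*\in Q'$ and put $z_r=q^*+(r,0)$. We define the charges as
\[a_r=\dev(P_r,z_r),\qquad b_s=\dev(Y_s,(s,x)).\]

\begin{claim}
The charges sum to $\O(\lambda K)$.
\end{claim}
\begin{proof}
Fix $\beta\in B^\pm$. Let $U$ be a rectangle with columns in $[x,x+m+2\kappa)$ such that all cells of $U$ and $U+\beta$ are valid. The vector $\beta$ is a sum of fewer than $\lambda$ vectors of $Q'-Q'$. Their first coordinates are all non-negative or all non-positive, and their second coordinates are less than $\kappa$ in absolute value. So if we translate $U$ by these vectors one at a time, it stays in $R$. Lemma~\ref{lm:periodic} gives $\Delta(T[U],T[U+\beta])\le16\lambda K$.

The terms of $\sum_sb_s$ that belong to $\beta$ add up to $\frac2{|B|}\Delta(T[U],T[U+\beta])$ for one such rectangle $U$. Those of $\sum_ra_r$ add up to $\frac2{|B|}\Delta(P[U-q^*],T[U+\beta])$ for another one, and this is at most $\frac2{|B|}(K+16\lambda K)$. There are $2|B|$ choices of $\beta$, so the total is at most $4(32\lambda+1)K$.
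\end{proof}

\begin{claim}\label{cl:overlap}
Let $z,z'$ be valid cells with columns in the strip such that $z'-z$ is a sum of two vectors of $Q'-Q'$. Then $\delta(X,X')\le\dev(X,z)+\dev(X',z')$ for all strings $X,X'$ of a common length $L\le m+2\kappa$.
\end{claim}
\begin{proof}
The rows of $z$ and $z'$ differ by at most $2\ell$, and the first coordinates of the vectors in $B$ lie in $[0,\lambda\ell]$. There are at least $m>2\ell+2\lambda\ell$ valid rows. So the cells of $\{z,z'\}+B^\pm$ cannot leave the valid rows on both sides. Hence, for $B'=B$ or for $B'=-B$, all cells of $z+B'$ and $z'+B'$ are valid.

A translation by a vector of $S\cup(-S)$ replaces at most a quarter of the elements of $B'$, and two such translations replace at most half. Thus $Z=(z+B')\cap(z'+B')$ has at least $|B|/2$ cells. Averaging the triangle inequality over $Z$ gives
\[\delta(X,X')\le\frac1{|Z|}\sum_{v\in Z}\Bigl(\delta(X,T\langle v,L\rangle)+\delta(X',T\langle v,L\rangle)\Bigr)\le\dev(X,z)+\dev(X',z').\qedhere\]
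\end{proof}

Any two shifts $i,i'$ of a group $G$ have candidates in a common column of the strip, so $(i-i',0)\in Q'-Q'$. Since $Q'-Q'$ also contains the zero vector, parts (b) and (c) of Theorem~\ref{th:charges} follow directly from Claim~\ref{cl:overlap}.

For part (a), let $i\in G$, $j\in J(G)$ and $s=i+r$. There is some $i'\in G$ with $(i',j)\in Q'$, and
\[(s,j)-z_r=\bigl((i',j)-q^*\bigr)+(i-i',0).\]
Claim~\ref{cl:overlap} therefore gives $\delta(P_r,T_s[j\dd j+m))\le a_r+\dev(T_s[j\dd j+m),(s,j))$. By (P2), each term of the last deviation is at most the corresponding term of $b_s$. Theorem~\ref{th:charges} follows.

\section{Algorithm}
\label{sec:algorithm}

Both algorithms are built from the following two operations.

\begin{lemma}\label{lm:operations}
Let $J$ be a non-empty set of columns of the block that lie in one strip. After $\tO(\kappa)$-time preprocessing, we can
\begin{enumerate}[(a)]
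\item list, for a given shift $i$, all $r$ with $u_J(r,i+r)>0$ in $\tO(1+t)$ time, where $t$ is their number;
\item compute $f_J(r,s)$ for a given pair of positive weight in $\tO(\kappa\cdot u_J(r,s))$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
The preprocessing computes $J^*$. For (a), we list, for each $j\in J^*$, the rows in which $P$ differs from $T[[m]^2+(i,j)]$. Every listed row has positive weight, and by Lemma~\ref{lm:witness} every row of positive weight is listed.

For (b), we apply Fact~\ref{fact:lv} to the strip with the thresholds $1,2,4,\dots$, capped at $e$. We stop when the threshold equals $e$ or exceeds all values returned for $J$. These values then form $f_J(r,s)$. The last threshold is at most $2u_J(r,s)$ and at most $e\le\kappa$, which gives the time bound.
\end{proof}

\subsection{Proof of Theorem~\ref{th:single}.}
Let $J$ be the part of $J_i$ in the strip; we may assume that it is non-empty. We list the pairs $(r,i+r)$ of positive weight and add up their cost vectors. By Lemma~\ref{lm:witness} and~\eqref{eq:Q},
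\[\sum_{r\in[m]}u_J(r,i+r)\le8\sum_{j\in J^*}H(i,j)\le16\lambda K,\]
so by Lemma~\ref{lm:operations} this takes $\tO(\kappa k)$ time.\qed

\subsection{Proof of Theorem~\ref{th:inner}.}
We process each group $G$ separately, taking weights and cost vectors with respect to $J=J(G)$. For $i\in G$, let $M_i$ be the multiset of the pairs of strings $(P_r,Y_{i+r})$ over all $r$ with $u_J(r,i+r)>0$. Recall that such a pair of strings determines its weight and its cost vector.

We visit the shifts of $G$ in increasing order and maintain the sum of the cost vectors over $M_i$, which equals $(D_e(i,j))_{j\in J}$. We begin with the empty multiset and the zero vector. At a shift $i$, we do the following.
\begin{enumerate}
\item List $M_i$ by Lemma~\ref{lm:operations}(a). Store each pair as the names of its two strings together with its row indices.
\item Sort by names, and cancel the pairs that $M_i$ shares with the previous multiset, respecting multiplicities.
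\item Compute the cost vectors of the uncancelled pairs by Lemma~\ref{lm:operations}(b). Subtract the old ones from the sum and add the new ones.
\end{enumerate}

Let $C=\O(\lambda k)$ be the sum of the charges from Theorem~\ref{th:charges}. Weights are integers, so part (a) of that theorem gives $|M_i|\le C$. As $\kappa\le k+1$, the preprocessing, the first two steps and the output take $\tO(k)$ time per shift, and $\tO(mk)$ time in total. The third step takes $\tO(\kappa)$ time per unit of weight. It thus remains to prove the following bound.

\begin{lemma}
Over all groups of the strip, the pairs processed in the third step have total weight $\O(C^2+\kappa C)=\tO(k^2)$.
\end{lemma}
\begin{proof}
Call a row of the pattern or of the text \emph{marked} if its charge is at least $1/2$. There are at most $2C$ marked rows. At a shift $i$, the pattern row $r$ and the text row $i+r$ \emph{face} each other. Two marked rows that face each other \emph{collide}. A marked row that faces an unmarked one is \emph{quiet}.

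By Theorem~\ref{th:charges}(a), two unmarked rows facing each other have weight less than $1$, and hence $0$. So each element of $M_i$ comes from a collision or from a quiet row. Suppose that a marked row is quiet at two shifts of the same group. By Theorem~\ref{th:charges}(b) or (c), the two strings that it faces are at distance less than $1$, and hence equal. Therefore, within a group, a marked row forms the same pair of strings whenever it is quiet. If the row has charge $c$, this pair has weight at most $c+1/2\le2c$.

Consequently, the successive multisets $M_i$ of a group can be produced as follows, ignoring pairs of weight zero. Insert the pair of each collision at its shift, and remove it at the next shift. For each marked row and each maximal run of successive shifts of the group at which it is quiet, insert its pair when the run begins and remove it when the run ends. The algorithm performs only the insertions and removals that are necessary, so it is enough to bound the weight of these.

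The rows $r$ and $s$ can collide only at the shift $s-r$, which belongs to at most one group. So each marked row takes part in at most $2C$ collisions over all groups. A collision has weight at most $a_r+b_s$ and is processed at most twice. The collisions thus contribute at most $2\cdot2C\cdot C=4C^2$.

The shifts at which a given row faces some row form an interval. Hence, within a group, any two of its runs are separated by one of its collisions. Over the at most $\kappa$ groups, a marked row therefore has at most $\kappa+2C$ runs. Each run of a row with charge $c$ contributes at most $4c$, so all runs contribute at most $4C(\kappa+2C)$.
\end{proof}

This completes the proofs of Theorems~\ref{th:inner} and~\ref{th:main}.

\paragraph{Fragments of fixed length.}
One may also require every row of an occurrence to have length exactly $m$, so that the cost of $(i,j)$ becomes $\sum_r\ed(P_r,T_{i+r}[j\dd j+m))$. Theorem~\ref{th:main} holds for this variant too. The capped cost is now $H$ itself, and only Fact~\ref{fact:lv} needs a replacement. Landau, Myers and Schmidt~\cite{LMS98} maintain the edit distances up to $u$ between the prefixes of two strings, using $\O(u)$ operations and longest common extension queries per prepended character, after an $\O(u^2)$ initialisation. This gives the same bound of $\tO((w+u)u)$. The lower bound below relies on the free ends, and we do not claim it for this variant.

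\section{Lower bound}
\label{sec:lower}

In the Orthogonal Vectors problem, we are given sets $\mathcal A,\mathcal B\subseteq\{0,1\}^t$ of $N$ vectors each, and ask whether some vector of $\mathcal A$ is orthogonal to some vector of $\mathcal B$. OVH states that for no $\varepsilon>0$ can this be decided in $N^{2-\varepsilon}t^{\O(1)}$ time.

\begin{theorem}[Formal version, lower bound]\label{th:lower}
Fix rationals $\mu\in(0,1]$, $\nu\in(1/2,2]$ and $\varepsilon>0$. Consider the instances with $m=\floor{n^\mu/2}$ and $k=\floor{m^\nu/2}$ over an alphabet of size $11$. Unless OVH fails, no algorithm decides in $\O((n^2k\min\{k,m\}/m)^{1-\varepsilon})$ time whether some position has cost at most $k$.
\end{theorem}

For $\nu\le1/2$, the time in Theorem~\ref{th:main} is within logarithmic factors of the output size. We use the reduction of Backurs and Indyk as a black box.

\begin{fact}[{\cite[Theorem~4]{BI18}}]\label{fact:bi}
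There is a constant $c_0$ with the following property. For all $v,t\ge1$, there are an explicit integer $\tau\le c_0vt^3$ and maps $U,V$ from $v$-element subsets of $\{0,1\}^t$ to strings over seven characters, such that $\ed(U(\mathcal A),V(\mathcal B))<\tau$ if $\mathcal A\times\mathcal B$ contains an orthogonal pair, and $\ed(U(\mathcal A),V(\mathcal B))=\tau$ otherwise. The lengths of the strings depend only on $v$ and $t$ and are at most $c_0vt^3$. Each string can be computed in time linear in its length.
\end{fact}

\subsection{Reaching past the occurrence.}
Assume $n\ge2m$, $m\ge8$ and $5\le k\le m^2/2$, and let $g=\floor{\min\{k,m\}/5}$. We consider strings $U$ and $V$ of length at most $g$ that avoid four special characters $\ca,\cb,\cc,\$$. Put $\alpha=|U|+g$ and $\gamma=m-\alpha$, so that $g\le\alpha\le2g$ and $\gamma\ge3g$. We define
\[Z=\ca^\alpha\cb^\gamma,\qquad X(U)=\cb^\gamma\,U\,\cc^g,\qquad W(V)=Z\,V\,\cc^{m-|V|}.\]
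The first two strings have length $m$. The third has length $2m$, and we call it a \emph{tile}. The row $Z$ matches the first half of a tile exactly, whereas $X(U)$ has to reach into the second half.

\begin{lemma}\label{lm:gadget}
If $Y$ begins with $W(V)$, then $\ped(X(U),Y)=\alpha+\ed(U,V)$.
\end{lemma}
\begin{proof}
The prefix $\ca^\alpha\cb^\gamma V\cc^g$ gives the upper bound. For the lower bound, let $Y'$ be an optimal prefix. It has length at most $2m$, so it is a prefix of $W(V)$. Note that $\ed(U,V)\le g$ and $\alpha+g\le\gamma$.

If $Y'$ is a prefix of $\ca^\alpha$, then the distance is $m\ge\alpha+g$. Otherwise $Y'=\ca^\alpha Y''$, and by Fact~\ref{fact:ed}(a) the distance equals $\ed(X_1,\ca^\alpha)+\ed(X_2,Y'')$ for some split $X(U)=X_1X_2$. The first term is $\max\{\alpha,|X_1|\}$, so we are done if $|X_1|>\gamma$.

Otherwise $X_2=\cb^{\gamma'}U\cc^g$ with $\gamma'\le\gamma$, and it suffices to show $\ed(X_2,Y'')\ge\ed(U,V)$. If $Y''$ contains no $\cc$, then $\ed(X_2,Y'')\ge g$. If it does, then $Y''=\cb^\gamma V\cc^{g'}$ for some $g'$. Remove the common prefix $\cb^{\gamma'}$ and the common suffix $\cc^{\min\{g,g'\}}$. Now each of $\cb$ and $\cc$ occurs in at most one of the two strings, and we remove these occurrences as well. This leaves $U$ and $V$, and by Fact~\ref{fact:ed}(b,c) the distance has not increased.
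\end{proof}

The next lemma will rule out occurrences that do not start at the beginning of a tile.

\begin{lemma}\label{lm:offset}
Let $Y$ be a non-empty concatenation of tiles with a common $\alpha$, possibly followed by copies of $\cc$. If the index $j$ is at distance $y$ from the nearest start of a tile, then $\ped(Z,Y[j\dd))\ge\min\{y,\alpha\}$.
\end{lemma}
\begin{proof}
By Fact~\ref{fact:ed}(a), we have $\ped(Z,Y[j\dd))\ge\ed(\ca^\alpha,Y')$ for some prefix $Y'$ of $Y[j\dd)$. Suppose that $\ed(\ca^\alpha,Y')<\alpha$. Then $Y'$ contains an $\ca$ but does not contain $\cb^\gamma$. So all its copies of $\ca$ come from a single tile, which starts at some index $j_1$. If $j\le j_1$, then $Y'$ has at least $j_1-j$ characters other than $\ca$. If $j>j_1$, then $Y'$ has at most $\alpha-(j-j_1)$ copies of $\ca$. In both cases $\ed(\ca^\alpha,Y')\ge|j-j_1|\ge y$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}.}
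Put $h=\max\{1,\floor{k/(8m)}\}$ and $h'=(n-m-h+2)\floor{n/(2m)}$. Then
\[h\le m/8,\qquad 3gh\le k,\qquad gh=\Theta(k),\qquad h'=\Theta(n^2/m).\]

\begin{lemma}\label{lm:construction}
Let $U_0,\dots,U_{h-1}$ be strings of a common length at most $g$, and let $V_0,\dots,V_{h'-1}$ be strings of length at most $g$, all avoiding the special characters. Let $\tau\le g$ be an integer upper bound on all the distances $\ed(U_r,V_p)$. In $\O(n^2)$ time we can build $P$ and $T$ such that some position has cost at most $k$ if and only if $\ed(U_r,V_p)<\tau$ for some $r$ and $p$.
\end{lemma}
\begin{proof}
The first $h$ rows of $P$ are $X(U_0),\dots,X(U_{h-1})$, and the others are copies of $Z$. In the last $m-4h$ rows, we overwrite $k+1-h(\alpha+\tau)$ characters in total with $\$$. This is possible because $1\le h(\alpha+\tau)\le3gh\le k$ and $(m-4h)m\ge m^2/2\ge k$.

Each row of $T$ consists of $\floor{n/(2m)}$ tiles and is filled up with copies of $\cc$. The $h'$ tiles in the rows $h-1,\dots,n-m$ are $W(V_0),\dots,W(V_{h'-1})$. All other tiles are $W(V_0)$.

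Consider first a position $(i,j_0)$ such that tiles start in column $j_0$. Let $W(V_{p(r)})$ be the tile starting there in row $i+r$. Each of the last $m-h$ pattern rows costs exactly its number of $\$$ characters. By Lemma~\ref{lm:gadget},
\[D(i,j_0)=k+1-\sum_{r\in[h]}\bigl(\tau-\ed(U_r,V_{p(r)})\bigr).\]
The summands are non-negative, so the cost is at most $k$ exactly when one of them is positive. Every pair $(U_r,V_p)$ appears at some such position: the tile of $V_p$ lies in a row $s\in[h-1,n-m]$, and $s-r$ is a valid shift.

Now consider any position $(i,j)$. Let $j_0$ be the nearest column in which tiles start, and let $y=|j-j_0|$. It suffices to show that $D(i,j)\ge D(i,j_0)$. Moving the start by one column changes the cost of a row by at most $1$. Each of the first $h$ rows costs at most $3g$ at $j_0$, so it saves at most $\min\{y,3g\}\le3\min\{y,\alpha\}$ at $j$. Each of the next $3h$ rows costs $0$ at $j_0$, and at least $\min\{y,\alpha\}$ at $j$ by Lemma~\ref{lm:offset}. The remaining rows save nothing, since $\$$ does not occur in $T$.
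\end{proof}

Suppose that the algorithm in Theorem~\ref{th:lower} exists, and take an Orthogonal Vectors instance with $N$ sufficiently large. Set $n=\floor{\sqrt N}$, choose $m$ and $k$ as in the theorem, and let $F=n^2k\min\{k,m\}/m$. Then $hh'g^2=\Theta(F)$, and $F\ge n^{2+\Omega(1)}$ because $\nu>1/2$.

Let $v=\floor{g/(c_0t^3)}$. If $v=0$, then $t\ge N^{\Omega(1)}$, and exhaustive search takes $t^{\O(1)}$ time. Otherwise, cover each of $\mathcal A$ and $\mathcal B$ with $\lceil N/v\rceil$ subsets of size $v$, and encode the subsets by Fact~\ref{fact:bi}. Divide the strings for $\mathcal A$ into batches of $h$ and those for $\mathcal B$ into batches of $h'$, repeating a string to fill the last batch. Since $hv$ and $h'v$ are $\O(N)$, the number of pairs of batches is
\[\O\bigl(N^2/(hh'v^2)\bigr)=\O(N^2t^6/F).\]
For each pair we apply Lemma~\ref{lm:construction} and run the assumed algorithm. An orthogonal pair of vectors exists if and only if one of the runs accepts. The total time is
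\[\O\bigl(N^2t^6(n^2+F^{1-\varepsilon})/F\bigr)=N^{2-\Omega(1)}t^6,\]
which contradicts OVH.\qed

\appendix
\section{Higher dimensions}

Let $P$ and $T$ be indexed by $[m]^d$ and $[n]^d$, with rows running along the last coordinate, and let $1\le k\le m^d$. A position is a pair $(i,j)$ with $i\in[n-m+1]^{d-1}$ and $j\in[n]$. Its cost is $\sum_{r\in[m]^{d-1}}\ped(P_r,T_{i+r}[j\dd))$.

\begin{theorem}\label{th:dim}
For every fixed $d\ge2$, the $d$-dimensional $k$-differences problem can be solved deterministically in $\tO(n^d+n^dk\min\{k,m\}/m)$ time. Moreover, Theorem~\ref{th:lower} holds for it with $n^d$ in place of $n^2$, for all rational $\nu\in(1/2,d]$.
\end{theorem}
\begin{proof}
\textbf{Upper bound.}
Doubling gives names to all boxes in $\tO(n^d)$ time, as in Fact~\ref{fact:names}. Lemma~\ref{lm:filter} carries over with $(d-1)$-dimensional convolutions, and the cap is doubled as before.

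In each round, we treat separately each of the at most $n^{d-2}$ choices of $(i_2,\dots,i_{d-1})$. For one such choice, restrict the coordinates $2,\dots,d-1$ of the text to the box $(i_2,\dots,i_{d-1})+[m]^{d-2}$. A \emph{slab} is the part of the pattern, or of the restricted text, with a given first coordinate. It is a tuple of $m^{d-2}$ rows. We run the two-dimensional algorithm with slabs in place of rows. Fragments of slabs are taken componentwise, and both $\delta$ and the cost vectors are summed over the components. The weight $u_J$ is still the maximum of $\delta$ over $j\in J$.

The new $\delta$ satisfies (P1)--(P3), so Sections~\ref{sec:periods} and~\ref{sec:charges} apply unchanged. Fragments of slabs are boxes and thus have names. Hence the only step of Section~\ref{sec:algorithm} that needs a new proof is Lemma~\ref{lm:operations}(b). Consider two slabs of weight $u>0$. Applying Lemma~\ref{lm:witness} to each component shows that the weights of the component pairs sum to at most $8|J^*|u\le16\lambda u$. We list the components of positive weight by recursive halving at the columns of $J^*$, and apply Lemma~\ref{lm:operations}(b) to each of them. This takes $\tO(\kappa u)$ time, as required. Each choice of $(i_2,\dots,i_{d-1})$ therefore costs $\tO(n^2+n^2\kappa k/m)$.

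\textbf{Lower bound.}
For $k\le m^d/2$, use the construction of Lemma~\ref{lm:construction} with $h=\max\{1,\floor{k/(8^{d-1}m)}\}\le(m/8)^{d-1}$. Place the rows $X(U_r)$ at indices in $[\floor{m/2}]^{d-1}$, and keep any $3h$ other rows equal to $Z$. At least half of the rows remain available for the $\$$ characters. Every text row with index in $[\floor{m/2},n-m]^{d-1}$ faces each $X(U_r)$ at some position. These text rows hold $h'=\Theta(n^d/m)$ tiles, to which we assign the strings $V_p$. The proof of Lemma~\ref{lm:construction} is otherwise unchanged, and we still have $3gh\le k$ and $gh=\Theta(k)$. The final calculation goes through with $n=\floor{N^{1/d}}$ and $F=n^dk\min\{k,m\}/m$.
\end{proof}

\end{document}
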